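\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Parafermion vertex algebras are generated by one vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the universal parafermion vertex algebra associated to any
finite dimensional simple Lie algebra and any nonzero complex level is generated
by a single homogeneous vector. The least possible weight of such a vector is
$3$, with exactly three exceptions: it is $4$ for $sl_2$ and $sl_3$ at level
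$-3/2$, and $5$ for $sl_2$ at level $-4/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional simple complex Lie algebra of rank $\ell$ and
$k$ a nonzero complex number. A Cartan subalgebra of $\g$ generates a Heisenberg
vertex algebra inside the universal affine vertex algebra $V(k,0)$. Its commutant
$N(\g,k)$ is the universal parafermion vertex algebra. Its commutant $K(\g,k)$ in
the simple graded quotient of $V(k,0)$ is a homomorphic image of $N(\g,k)$. For
positive integers $k$ the algebras $K(\g,k)$ come from the parafermion conformal
field theories of \cite{ZF} (see \cite{DL}).

Dong, Lam, Wang and Yamada \cite{DLWY} proved that for integers $k\ge2$ the
algebra $N(sl_2,k)$ is generated by its Virasoro vector $\omega$ and a primary
vector $W^3$ of weight $3$, and by $W^3$ alone if $k\ge3$. For general $\g$ and
positive integers $k$, Dong and Wang \cite{DW} obtained generators $\omega_\al$,
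$W^3_\al$ indexed by the positive roots. Dong and Ren
\cite[Proposition 3.2]{DR} showed that the simple roots suffice, which gives
$2\ell$ generators. For $sl_2$, Adamovi\'c and Wang \cite{AW} recently treated
all nonzero levels. They found strong generators of weights $2,3,4,5$, and showed
that weights $2$ and $3$ suffice for ordinary generation if $k\ne-3/2,-4/3$.
Adamovi\'c, Milas and Wang \cite{AMW} proved that $K(sl_3,-3/2)$ is generated by
three vectors of weights $3,4,4$.

In this paper we determine the least number of generators, and the least weight
of a generator, for all $\g$ and all $k\ne0$. Set
\begin{equation*}
d(\g,k)=\begin{cases}
4 & \text{if } (\g,k)=(sl_2,-3/2) \text{ or } (sl_3,-3/2),\\
5 & \text{if } (\g,k)=(sl_2,-4/3),\\
3 & \text{otherwise,}
\end{cases}
\end{equation*}
and call the three listed pairs \emph{exceptional}. Our main result, Theorem
\ref{main}, is that \emph{a generic vector of weight $d(\g,k)$ generates
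$N(\g,k)$, while all the vectors of smaller weight taken together do not}. The
critical level is included. In particular, $K(\g,k)$ is always generated by one
homogeneous vector. We also show in Theorem \ref{primary} that, outside an
explicit finite set of levels containing no integer $k\ge3$, a generic linear
combination of the primary vectors $W^3_\al$ for the simple roots is a generator.

The paper is organized as follows. In Section 2 we find generators for the
subalgebra $V(k,0)(0)$ on which the Cartan subalgebra acts trivially. The
reduction to quadratic vectors follows \cite{DLWY, DW, AW}. The new point is that
at the two levels where the result fails for $sl_2$, the missing vectors can be
recovered from neighboring roots unless $(\g,k)$ is exceptional. In Section 3 we
show that the weight two subspace of $N(\g,k)$ and one vector of weight three
generate all the $W^3_\al$. In Section 4 we prove that a generic vector generates
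the weight two subspace, and deduce the main results. The idea there is that an
isolated idempotent cannot leave a subalgebra when the subalgebra is deformed.

\section{Vertex algebras $V(k,0)$ and $V(k,0)(0)$}

Let $\h$ be a Cartan subalgebra of $\g$, $\Delta$ the root system and
$\al_1,\dots,\al_\ell$ the simple roots. We identify $\h^*$ with $\h$ by the
invariant form $\la\,,\ra$ for which long roots have square length $2$. Put
\begin{equation*}
n_\al=\la\al,\al\ra/2,\qquad k_\al=k/n_\al,\qquad
\kappa_\al=k+2n_\al=n_\al(k_\al+2).
\end{equation*}
Choose root vectors with $\la e_\al,e_{-\al}\ra=1$, so that
$[e_\al,e_{-\al}]=\al$. For $\be\ne\pm\al$ write
$[e_\al,e_\be]=\nu_{\al,\be}e_{\al+\be}$, with $\nu_{\al,\be}=0$ if
$\al+\be\notin\Delta$, and put $n_{\al,\be}=\nu_{\al,\be}^2$. By
\cite[Chapter III, \S5]{He} we may assume that
$\nu_{-\al,-\be}=-\nu_{\al,\be}$. Then
$\nu_{\al,\be}=\nu_{\be,\ga}=\nu_{\ga,\al}$ whenever $\al+\be+\ga=0$, and
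$n_{\al,\be}=s(r+1)n_\al$ if $\be-r\al,\dots,\be+s\al$ is the $\al$-string
through $\be$.

Let $V=V(k,0)$ be the universal affine vertex algebra of level $k\ne0$, so that
\begin{equation*}
[a(i),b(j)]=[a,b](i+j)+ik\la a,b\ra\delta_{i+j,0}.
\end{equation*}
It is graded by weight, with $a(-j)$ raising the weight by $j$. We write
$M_{(j)}$ for the weight $j$ part of a graded subspace $M$, $\partial$ for the
translation operator, and $Y(u,z)=\sum u_jz^{-j-1}$. Let $H$ be the subalgebra
generated by $\h$, and let $V(0)=V(k,0)(0)$ be the subalgebra annihilated by
$\h(0)$. The Lie algebra $\g^\al=\C e_\al+\C\al+\C e_{-\al}$ generates a
subalgebra $V^\al$, which is the universal affine vertex algebra of $sl_2$ of
level $k_\al$.

For $d\ge2$ set $X^d_\al=e_\al(1-d)e_{-\al}(-1)\1$. Its modes are
\begin{equation}\label{modes}
(X^{r+2}_\al)_s=\sum_{i+j=s-r-1}\binom{-i-1}{r}\,{:}e_\al(i)e_{-\al}(j){:}\,,
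\end{equation}
where $e_\al(i)$ is placed on the right if $i\ge0$. Consider the Sugawara vector
$S_\al=\frac12(X^2_\al+X^2_{-\al})+\frac1{4n_\al}\al(-1)^2\1$ of $V^\al$, and put
$D_\al=(S_\al)_1$. Then $[D_\al,a(j)]=-j\kappa_\al a(j)$ for $a\in\g^\al$, so
$D_\al$ acts on $V^\al_{(d)}$ as $d\kappa_\al$. On $V(0)$ we have
\begin{equation*}
D_\al=e_\al(0)e_{-\al}(0)+\sum_{j>0}\Big(e_\al(-j)e_{-\al}(j)
+e_{-\al}(-j)e_\al(j)+\frac{\al(-j)\al(j)}{2n_\al}\Big).
\end{equation*}

\begin{lem}\label{spectrum}
$(1)$ If $\kappa_\al$ is real and negative, the generalized eigenspace of $D_\al$
in $V_{(3)}$ for the eigenvalue $3\kappa_\al$ is $V^\al_{(3)}$.

$(2)$ If $n_\al<1$ and $\kappa_\al>0$, each $X^4_\be$ is a sum of generalized
eigenvectors of $D_\al$ with real eigenvalues at most $1+n_\al^{-1}+4\kappa_\al$.
\end{lem}

\begin{proof}
Let $F\subset V$ be a graded subspace stable under $a(j)$ for $a\in\g^\al$ and
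$j\ge0$. Let $M^i$ be the $V^\al$-submodule generated by
$F_{(0)}+\dots+F_{(i)}$. The positive modes of $\g^\al$ annihilate the image of
$F_{(i)}$ in $M^i/M^{i-1}$. So the eigenvalues of $D_\al$ on
$(M^i/M^{i-1})_{(d)}$ have the form $n_\al s(s+1)+(d-i)\kappa_\al$, where $2s+1$
is the dimension of an irreducible $\g^\al$-submodule of $F_{(i)}$. Taking $F=V$
gives (1). For (2), let $F$ be the span of the monomials with at most two
factors. The irreducible $\g^\al$-submodules of $\g$ have dimension at most
$1+n_\al^{-1}$, so $s\le n_\al^{-1}$.
\end{proof}

We next record some formulas involving two roots $\al\ne\pm\ga$. Fix $m\ge-1$,
write $X_\delta=X^{m+3}_\delta$ for $\delta\in\Delta$, and set
\begin{equation*}
Z_j(\al)=e_\al(-j-1)\,[e_{-\al},e_{-\ga}](j-m-1)\,e_\ga(-1)\1,
\qquad 0\le j\le m+1.
\end{equation*}
Thus $Z_{m+1}(\al)=n_{\al,\ga}X_\al$. Moving the annihilation operators to the
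right gives
\begin{equation}\label{D}
D_\al X_{-\ga}=\sum_{\epsilon=\pm1}\Big(n_{\epsilon\al,\ga}
(X_{-\ga}-X_{-\ga-\epsilon\al})+\sum_{j}Z_j(\epsilon\al)\Big)
+\sum_{j>0}\frac{\al(-j)\al(j)}{2n_\al}X_{-\ga}.
\end{equation}
For $m\ge0$, \eqref{modes} gives in the same way
$-(X^3_{-\al})_1X^{m+2}_{-\ga}=P+P'$, where
\begin{equation}\label{P}
\begin{split}
P&=\sum_j(j+1)Z_j(\al),\\
P'&=e_\al(-1)e_{-\ga}(-m-1)[e_{-\al},e_\ga](-1)\1-\sum_j jZ_j(-\al).
\end{split}
\end{equation}
Note that $P'=0$ if $\ga-\al\notin\Delta$.

Suppose that $\be=-\al-\ga$ is a root. Define a linear map $F\mapsto\{F\}$ from
$\C[x,y,z]$ to $V(0)$ by
\begin{equation*}
\{x^ay^bz^c\}=a!\,b!\,c!\,\nu_{\al,\be}\,
\mathrm{Sym}\big(e_\al(-a-1)e_\be(-b-1)e_\ga(-c-1)\big)\1,
\end{equation*}
where $\mathrm{Sym}$ is the average over the six orderings. Then
$\partial\{F\}=\{(x+y+z)F\}$. A permutation of $(\al,\be,\ga)$ permutes $(x,y,z)$
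and multiplies $\{\ \}$ by its sign. Modulo double commutators we have
$ABC=\mathrm{Sym}(ABC)+\frac12([B,C]A+[A,C]B+[A,B]C)$. Hence for $0\le j\le m$,
modulo $H_{(m+3)}$,
\begin{equation}\label{sym}
\begin{split}
Z_j(\al)=\frac{\{x^jy^{m-j}\}}{j!(m-j)!}+\frac{n_{\al,\be}}2\Big(
&e_{-\al}(j-m-2)e_\al(-j-1)\1\\
&-e_{-\be}(-j-2)e_\be(j-m-1)\1+X_{-\ga}\Big).
\end{split}
\end{equation}

Let $U$ be a vertex subalgebra of $V(0)$ containing $H$. In this section $\equiv$
means congruence modulo $U$. Suppose that $X^r_\al\in U$ for $2\le r<d$. Applying
$\partial$ repeatedly, we see that $U$ contains all the vectors
$e_\al(-i)e_{-\al}(-j)\1$ of weight less than $d$, and that for $i+j=d-2$,
\begin{equation}\label{quad}
e_\al(-i-1)e_{-\al}(-j-1)\1\equiv(-1)^j\binom{d-2}{j}X^d_\al,\qquad
X^d_{-\al}\equiv(-1)^dX^d_\al.
\end{equation}
We call $\al$ \emph{saturated} if $X^d_\al\in U$ for all $d\ge2$. In that case
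$-\al$ is saturated as well.

\begin{lem}\label{sat}
$(1)$ Let $d\ge4$ and $X^r_\al\in U$ for $2\le r<d$. Then $X^d_\al\in U$,
provided that $(d,k_\al)$ is neither $(4,-3/2)$ nor $(5,-4/3)$.

$(2)$ If $\al,\be$ are saturated and $\al+\be\in\Delta$, then $\al+\be$ is
saturated.

$(3)$ If all roots are saturated, then $U=V(0)$.
\end{lem}

\begin{proof}
(1) We may assume that $\g=sl_2$ with its standard basis $e,h,f$, and $k=k_\al$.
Let $a+b=d$ with $a,b\ge2$. Put $u=f(-a)e(-1)\1$, $v=f(-b)e(-1)\1$ and
$X=f(1-d)e(-1)\1$. By \eqref{modes},
\begin{equation*}
u_1=\sum_{j\ge1}\binom{a+j-2}{a-1}f(1-a-j)e(j)
-(-1)^{a}\sum_{j\ge0}\binom{a+j-1}{a-1}e(1-a-j)f(j).
\end{equation*}
We move the negative modes of $h$ to the left and use \eqref{quad}. The terms
that contribute to $u_1v$ are
\begin{align*}
f(1-a-j)e(j)v&\equiv(2+\delta_{j,b}\,bk)X\qquad(1\le j\le b),\\
e(1-a)f(0)v&\equiv2e(-a)f(-b)\1-2e(1-a)f(-b-1)\1
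\equiv2(-1)^{a-1}\tbinom{d-1}{a-1}X,\\
e(-a)f(1)v&=ke(-a)f(-b)\1\equiv(-1)^{a-1}k\tbinom{d-2}{a-1}X.
\end{align*}
Therefore
\begin{equation}\label{rankone}
0\equiv u_1v\equiv\Big(2\binom da+dk\binom{d-2}{a-1}\Big)X
=d\binom{d-2}{a-1}\Big(k+\frac{2(d-1)}{ab}\Big)X.
\end{equation}
For $d=4,5$ take $a=2$. For $d\ge6$ the choices $a=2$ and $a=3$ give different
values of $ab$, so one of the two coefficients is nonzero.

(2) For $u,v,w\in V$, each $u_iv_jw$ is a linear combination of vectors
$(u_rv)_sw$ \cite[Proposition 4.5.7]{LL}. So if $\al$ is saturated, $U$ is stable
under every operator $e_\al(i)e_{-\al}(j)$. Now use
\begin{equation*}
e_\al(0)e_{-\al}(1)X^{d+1}_{-\be}=n_{\al,\be}(X^d_{-\be}-X^d_{-\al-\be}).
\end{equation*}

(3) We show by induction on $r$ that $U$ contains every monomial in $V(0)$ with
$r$ factors, each a negative mode of a root vector or of an element of $\h$. The
order of the factors is immaterial, by the induction hypothesis. If a factor
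belongs to $\h$, or two factors belong to opposite roots, we move them to the
left and are done. Otherwise the roots $\be_1,\dots,\be_r$ of the factors have
sum zero, so we may assume $\la\be_1,\be_2\ra<0$. Then $\be_1+\be_2\in\Delta$.
Write the monomial as $e_{\be_1}(-i)e_{\be_2}(-j)v$. If $s$ exceeds the weight of
$v$, it is a nonzero multiple of
$e_{\be_1}(-i)e_{-\be_1}(s)\,e_{\be_1+\be_2}(-j-s)v$, which lies in $U$.
\end{proof}

The case $a=2$ of \eqref{rankone} is the computation in
\cite[Theorem 2.1]{DLWY}, and the case $a=3$ is in \cite[Section 3]{AW}. For
positive integers $k$, the reduction (3) goes back to \cite{DLWY, DW}.

\begin{thm}\label{generator1}
Let $U$ be generated by $H$ and the vectors $X^2_\al$, $X^3_\al$ for
$\al\in\Delta$.

$(1)$ If $(\g,k)$ is not exceptional, then $U=V(0)$.

$(2)$ If $(\g,k)$ is exceptional, then $U\supset V(0)_{(3)}$, and $V(0)$ is
generated by $U$ and one vector $u$ of weight $d(\g,k)$ such that
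$\h(j)u\subset U$ for $j>0$.
\end{thm}

\begin{proof}
By Lemma \ref{sat}, $\al$ is saturated unless $k_\al\in\{-3/2,-4/3\}$. This
condition holds for at most one root length. If it holds for none, we are done.
We are also done if $\g$ is not simply laced and it holds for the long roots,
because each long root is then a sum of two short roots.

So assume that it holds for the roots of minimal length, and let $d=4$ or $5$
according as $k_\al=-3/2$ or $-4/3$. All longer roots are saturated, and
$X^r_\al\in U$ for all $\al$ and all $r<d$. By Lemma \ref{sat}, $V(0)$ is
generated by $U$ and the vectors $X^d_\al$ for the roots of minimal length. For
$\g=sl_2$ this proves (2), with $u=X^d_\al$. From now on let $\ell\ge2$ and
$0\le m\le d-3$. Then $P+P'\equiv0$, and the last sum in \eqref{D} lies in $U$.

\smallskip
\emph{Step 1: two short roots and a long root.} Suppose that $\al,\ga$ are short
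and $\be=-\al-\ga$ is a longer root. Then $n_{\al,\ga}=1$ and
$\al-\be\notin\Delta$. For positive $i,j,r$ with $i+j+r=m+3$, the vector
$e_\be(-r)e_\al(-i)e_\ga(-j)\1$ is a nonzero multiple of
$e_\be(-r)e_{-\be}(0)e_\al(-i)e_{-\al}(-j)\1$. It lies in $U$, since $\be$ is
saturated. So we can reduce a cubic monomial by moving its long root factor to
the left. This gives
\begin{equation}\label{long}
Z_j(\al)\equiv X_{-\ga}\quad(0\le j\le m),\qquad
P\equiv\tbinom{m+2}2X_{-\ga}+(m+2)X_\al.
\end{equation}
Similarly, if $\ga-\al$ is a longer root, the first term of $P'$ is congruent to
\begin{equation*}
e_\ga(-2)e_{-\ga}(-m-1)\1-e_\al(-1)e_{-\al}(-m-2)\1
\equiv-(m+1)X_{-\ga}-X_{-\al}.
\end{equation*}
Together with \eqref{long} for $-\al$, this gives
\begin{equation}\label{long2}
P'\equiv-\tbinom{m+2}2X_{-\ga}-(m+2)X_{-\al}.
\end{equation}

\smallskip
\emph{Step 2: types $B$, $C$ and $F$.} Let $m=d-3$. Given a short root $\al$,
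choose a short root $\ga$ such that $\ga\pm\al$ are long roots. By Step 1,
$0\equiv P+P'\equiv(m+2)(X_\al-X_{-\al})$. If $d=5$, then $X_\al\equiv0$ by
\eqref{quad}. If $d=4$, then $\kappa_\al=1/4$, and \eqref{D} and \eqref{long}
give
\begin{equation*}
D_\al X_\al=X_\al,\qquad D_\al X_\ga\equiv6X_\ga+2X_\al.
\end{equation*}
Thus $(D_\al-6)(5X_\ga+2X_\al)\equiv0$. The bound in Lemma \ref{spectrum}(2) is
$4$, and $D_\al$ preserves $U$. Hence $5X_\ga+2X_\al\equiv0$. Exchanging $\al$
and $\ga$, we conclude that $X_\al\equiv0$.

\smallskip
\emph{Step 3: relations in types $A$, $D$, $E$ and $G$.} Each root of minimal
length belongs to a triple $\al,\be,\ga$ of such roots with sum zero. Put
$n=n_{\al,\be}$. In the simply laced case $n=1$ and $P'=0$. For $G_2$ we have
$n=4/3$, and $P'$ is given by \eqref{long2}. By \eqref{sym} and \eqref{quad},
\begin{equation}\label{Z}
Z_j(\al)\equiv\frac{\{x^jy^{m-j}\}}{j!(m-j)!}
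+\frac n2(g_jX_\al-g_{m-j}X_\be+g_0X_\ga)\qquad(0\le j\le m),
\end{equation}
where $g_j=(-1)^{m+1-j}\binom{m+1}j$. We substitute this in $P+P'\equiv0$.

For $m=0$ we get $\{1\}\in U$. Hence $U\supset V(0)_{(3)}$ and
$\{x+y+z\}\in U$. For $m=1$ we then get
\begin{equation*}
\{x-z\}+\lambda(X_\al+X_\ga)\equiv0,
\end{equation*}
where $\lambda=3/2$ in the simply laced case and $\lambda=-1$ for $G_2$. Summing
over the cyclic permutations of the triple gives the first relation below.
Subtracting the relation for $(\be,\al,\ga)$ gives the second:
\begin{equation}\label{wt4}
X^4_\al+X^4_\be+X^4_\ga\equiv0,\qquad 3\{z\}\equiv\lambda(X^4_\al-X^4_\be).
\end{equation}

\smallskip
\emph{Step 4: the case $d=5$.} By \eqref{wt4}, $\{F\}\in U$ for all linear $F$.
So for $m=2$ we may again compute modulo $x+y+z$. The relation $P+P'\equiv0$
becomes
\begin{equation}\label{wt5}
\{z^2-2xz\}+\mu X_\al+\mu'X_\ga\equiv0,
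\end{equation}
where $(\mu,\mu')=(4,-6)$ in the simply laced case and $(40/3,4)$ for $G_2$.
Subtracting the relation for $(\be,\al,\ga)$ gives
$4\{z^2\}\equiv\mu(X_\be-X_\al)$, and cyclic permutations give $\{x^2\}$ and
$\{y^2\}$. Since $z^2-2xz=2z^2+x^2-y^2$ modulo $x+y+z$, \eqref{wt5} now reads
\begin{equation*}
\mu(X_\al+X_\be+X_\ga)+(\mu+4\mu')X_\ga\equiv0.
\end{equation*}
The cyclic sum shows that $X_\al+X_\be+X_\ga\equiv0$, as $\mu+\mu'\ne0$. Then
$X_\ga\equiv0$, as $\mu+4\mu'\ne0$.

\smallskip
\emph{Step 5: the case $d=4$.} Let $m=1$. For $G_2$ we have $\kappa_\al=1/6$, so
$D_\al X_\al=\frac23X_\al$. By \eqref{D}, \eqref{long}, \eqref{Z} and
\eqref{wt4},
\begin{align*}
D_\al X_\ga&\equiv\tfrac43(X_\ga-X_\be)-\{z\}+\tfrac23(X_\al+X_\be+2X_\ga)
+(3X_\ga+X_\al)\\
&\equiv\tfrac{20}3X_\ga+3X_\al.
\end{align*}
Thus $(D_\al-\frac{20}3)(2X_\ga+X_\al)\equiv0$. The bound in Lemma
\ref{spectrum}(2) is $14/3$, so $2X_\ga+X_\al\equiv0$. By symmetry
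$X_\al\equiv0$.

If $\g$ is simply laced and $\ell\ge3$, each root lies in a subsystem
$\{\varepsilon_i-\varepsilon_j\}$ of type $A_3$. Write
$X_{ij}=X_{\varepsilon_i-\varepsilon_j}$. Add the first relations \eqref{wt4} for
the triangles $123$ and $124$, and subtract those for $134$ and $234$. The result
is $X_{12}\equiv X_{34}$. The operator $D_{\varepsilon_1-\varepsilon_2}$
multiplies $X_{12}$ by $2$ and annihilates $X_{34}$. Hence $X_{12}\equiv0$. This
completes the proof of (1).

There remains $(sl_3,-3/2)$. By \eqref{Z} and \eqref{wt4} we have
$Z_0(\al)\equiv Z_1(\al)\equiv-X_\al$. By \eqref{modes},
\begin{equation*}
(X_{-\al})_3=\sum_{j\ge0}\binom{j+2}2e_\al(-j)e_{-\al}(j)
+\sum_{j\ge3}\binom{j-1}2e_{-\al}(-j)e_\al(j).
\end{equation*}
It follows that
\begin{align*}
(X_{-\al})_3X_{-\ga}&\equiv X_\ga-X_\be+3Z_0(\al)+6Z_1(\al)+10X_\al
\equiv2(X_\al+X_\ga),\\
(X_{-\al})_3X_{-\al}&\equiv\big(2+3k+(2+3k)\big)X_\al=-5X_\al.
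\end{align*}
So $u=X_{-\al}-X_{-\ga}$ satisfies $u_3u\equiv-9(X_\al+X_\ga)$. The subalgebra
generated by $U$ and $u$ therefore contains $X_\al$, $X_\ga$ and $X_\be$, and is
equal to $V(0)$. Finally, $\h(j)u\subset U$ for $j>0$, since $\h(j)$ maps a
quadratic vector into the span of $H$ and the quadratic vectors of lower weight.
\end{proof}

\section{Vertex algebra $N(\g,k)$ in weights two and three}

Let $N=N(\g,k)=\{v\in V\,|\,\h(j)v=0\text{ for }j\ge0\}$. Since $k\ne0$,
\begin{equation*}
V(0)=H\otimes N=N\oplus J,\qquad J=\sum_{j>0}\h(-j)V(0).
\end{equation*}
The projection $\pi:V(0)\to N$ commutes with $\partial$ and with the modes of the
vectors of $N$. Set
\begin{equation*}
q_\al=\pi X^2_\al=X^2_\al-\frac12\al(-2)\1-\frac1{2k}\al(-1)^2\1,\qquad
p_\al=\pi(X^3_\al-X^3_{-\al}).
\end{equation*}
Then $q_{-\al}=q_\al$ and $p_{-\al}=-p_\al\ne0$. For $\g=sl_2$, in the notation
of \cite{DLWY}, we have $q_\al=(k+2)\omega$ and $3k^2p_\al=W^3$. In general
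$p_\al$ is a nonzero multiple of the vector $W^3_\al\in V^\al$. By the PBW
theorem, $N_{(1)}=0$ and the $q_\al$ for the positive roots form a basis of
$N_{(2)}$. Since $S_\al-q_\al$ is a multiple of $\al(-1)^2\1$, the operator
$D_\al$ commutes with $\pi$ and agrees with $(q_\al)_1$ on $N$.

\begin{thm}\label{generator2}
Let $N'$ be generated by the vectors $q_\al$, $p_\al$ for $\al\in\Delta$. If
$(\g,k)$ is not exceptional, then $N'=N$. Otherwise $N'\supset N_{(3)}$, and $N$
is generated by $N'$ and one vector of weight $d(\g,k)$.
\end{thm}

\begin{proof}
We have $2\pi X^3_\al=p_\al+\partial q_\al$ and
$J_{(3)}=H_{(3)}+\h(-1)N_{(2)}$. So the algebra $U$ of Theorem \ref{generator1}
is $H\otimes N'$. In the exceptional cases the image of $u$ in
$V(0)/U=H\otimes(N/N')$ is annihilated by $\h(j)$ for $j>0$, whence
$u-\pi u\in U$. Both assertions now follow from Theorem \ref{generator1}.
\end{proof}

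Let $\be\ne\pm\al$. Formula \eqref{D} with $m=-1$ gives
\begin{equation}\label{griess}
D_\al q_\al=2\kappa_\al q_\al,\qquad
D_\al q_\be=\sum_{\epsilon=\pm1}n_{\epsilon\al,\be}
(q_\al+q_\be-q_{\be+\epsilon\al}).
\end{equation}
For $m=0$, \eqref{sym} shows that a triple of roots $\al,\be,\ga$ with sum zero
contributes
\begin{equation*}
\{1\}+\frac{n_{\al,\be}}2\big(3X^3_{-\ga}-2X^3_\be-X^3_{-\be}
+2X^3_\al+X^3_{-\al}\big)
\end{equation*}
to $D_\al X^3_{-\ga}$ modulo $J$. Subtracting this from the same expression for
the opposite triple, and renaming the roots, we obtain
\begin{equation}\label{Dp}
\begin{split}
D_\al p_\be&=\Phi(\al,\be)+\Phi(-\al,\be),\\
\Phi(\al,\be)&=\frac{n_{\al,\be}}2(3p_\be-p_\al-p_{\al+\be})
+\nu_{\al,\be}t_{\al,\be}.
\end{split}
\end{equation}
Here $\Phi(\al,\be)=0$ unless $\ga=-\al-\be$ is a root, and in that case
\begin{equation*}
t_{\al,\be}=\pi\,\mathrm{Sym}\big(e_\al(-1)e_\be(-1)e_\ga(-1)
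+e_{-\al}(-1)e_{-\be}(-1)e_{-\ga}(-1)\big)\1.
\end{equation*}

\begin{lem}\label{doublet}
Let $\al,\be$ be adjacent simple roots with $n_\al\ge n_\be$. Put $l=k_\al$,
$L=D_\al/n_\al$, $\sigma=p_\al+p_\be-p_{\al+\be}$ and $v=p_\be+p_{\al+\be}$. Then
\begin{gather*}
Lp_\al=(3l+6)p_\al,\qquad L\sigma=2\sigma+(3l+3)p_\al,\\
D_\al p_\be+D_\be p_\al=n_\al\sigma,\qquad (L-l-4)Lv=0.
\end{gather*}
\end{lem}

\begin{proof}
The $\al$-string through $\be$ is $\be,\al+\be$, so $n_{\al,\be}=n_\al$. The
first identity holds because $p_\al\in V^\al_{(3)}$, and the next two follow from
\eqref{Dp}. For the last, write $v=\pi y$ with
$y=X^3_\be+X^3_{\al+\be}-X^3_{-\be}-X^3_{-\al-\be}$. The pairs
$e_\be,e_{\al+\be}$ and $e_{-\be},e_{-\al-\be}$ are dual bases of dual
$\g^\al$-modules, and $\la\al,\al+2\be\ra=0$. Hence for $a\in\g^\al$,
\begin{equation*}
a(0)y=0,\quad a(2)y=[a,\al+2\be](-1)\1=0,\quad
a(3)y=2k\la a,\al+2\be\ra\1=0.
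\end{equation*}
It follows that $a'(2)a(1)y=0$ for $a,a'\in\g^\al$, and that $a'(1)a(1)y$ is
symmetric in $a$ and $a'$. The latter expression defines a homomorphism of
$\g^\al$-modules from $S^2\g^\al$ to $\g^\al\oplus\al^\perp$, where
$\al^\perp\subset\h$. As $S^2\g^\al$ does not contain the adjoint module, the
image lies in $\al^\perp$.

Thus, modulo the $V^\al$-submodule $\al^\perp(-1)V$, the vectors $a(1)y$ are
annihilated by the positive modes of $\g^\al$ and span a quotient of the adjoint
module. Now $D_\al y=\sum_ia^i(-1)a_i(1)y$ for dual bases $a_i,a^i$ of $\g^\al$.
So $D_\al$ acts on $D_\al y$ as $2n_\al+\kappa_\al=n_\al(l+4)$ modulo that
submodule. Applying $\pi$ finishes the proof.
\end{proof}

\begin{lem}\label{sl2}
Let $\g=sl_2$, $p=p_\al$ and $q=q_\al$. Then $p_3p=4k^{-1}(k-2)(3k+4)q$. If
$k=-2$, then $p_3p_1p=96p$.
\end{lem}

\begin{proof}
For integers $k\ge2$ the first identity is the relation
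$W^3_3W^3=36k^3(k-2)(k+2)(3k+4)\omega$ of \cite[Remark 3.2]{DLWY}. It holds for
all $k\ne0$, since the PBW coefficients of both sides are Laurent polynomials in
$k$.

Let $k=-2$. Then $q=S_\al$ is central, and
\begin{equation*}
p=e(-2)f(-1)\1-f(-2)e(-1)\1+h(-1)q-\tfrac23h(-3)\1-\tfrac1{12}h(-1)^3\1.
\end{equation*}
We compute modulo $J'=J+\sum_{j>0}q_{-j}V(0)$, which is stable under the modes of
$p$. By \eqref{modes}, on $V(0)$ we have
\begin{align*}
p_1&\equiv\sum_{j\ge0}(2j+1)\big(e(-1-j)f(j)-f(-1-j)e(j)\big),\\
p_3&\equiv\sum_{j\ge1}(2j-1)\big(e(1-j)f(j)-f(1-j)e(j)\big).
\end{align*}
In $p_3$, the term $2h(1)$ produced by reordering has cancelled the contribution
of $-\frac23h(-3)\1$. These formulas give $p_1p\equiv8e(-2)f(-2)\1$ and
\begin{equation*}
p_3\,e(-2)f(-2)\1\equiv20e(-2)f(-1)\1-4e(-1)f(-2)\1\equiv12p.
\end{equation*}
So $p_3p_1p-96p\in J'\cap N_{(3)}=\C\partial q$. The Chevalley involution negates
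this vector and fixes $\partial q$. Hence the vector is zero.
\end{proof}

We say that a \emph{generic} element of a finite dimensional vector space has a
property if the property holds on a nonempty Zariski open subset.

\begin{prop}\label{wt3}
For generic $(c_1,\dots,c_\ell)\in\C^\ell$, the subalgebra $A$ generated by
$N_{(2)}$ and $\sum_ic_ip_{\al_i}$ is equal to $N'$.
\end{prop}

\begin{proof}
Let $I=\{i\,|\,p_{\al_i}\notin A\}$, so that $w=\sum_{i\in I}c_ip_{\al_i}\in A$.
We show that each of the finitely many nonempty possibilities for $I$ is excluded
for generic coefficients. Note that $A$ is stable under all $D_\al$.

Suppose first that the Dynkin subdiagram on $I$ has an edge. Then it has a vertex
$\al$ with exactly one neighbor $\be$ such that $n_\al\ge n_\be$. Let $a,b$ be
the coefficients of $p_\al,p_\be$ in $w$. In the notation of Lemma \ref{doublet},
$Lw=L(ap_\al+bp_\be)$ and $2p_\be=\sigma-p_\al+v$. Hence
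\begin{equation*}
(L-2)(L-l-4)Lw=3(l+2)(l+1)\big((6l+8)a-b\big)p_\al.
\end{equation*}
If $l\ne-1,-2$, this gives $p_\al\in A$ for generic coefficients.

If $l=-1$, then $(L-3)Lw=-b\sigma$. So $A$ contains
\begin{equation*}
D_\al w-bn_\al\sigma=(3n_\al a-bD_\be)p_\al.
\end{equation*}
For generic $a,b$ the operator on the right is invertible on $N_{(3)}$, and it
preserves $A_{(3)}$. Again $p_\al\in A$.

Let $l=-2$ and $n_\al=n_\be$. Then Lemma \ref{doublet} also applies to
$L'=D_\be/n_\be$ and $v'=p_\al+p_{\al+\be}$. It gives
$Lp_\be=\sigma-L'p_\al=\frac12(3p_\be-L'v')$. So $(L'-2)Lw=-3bp_\be$, and
$p_\be\in A$ if $b\ne0$.

Let $l=-2$ and $n_\al>n_\be$. Then $\kappa_\be<0$. By Lemma \ref{spectrum}(1),
some polynomial in $D_\be$ projects $N_{(3)}$ onto
$N\cap V^\be_{(3)}=\C p_\be\oplus\C\partial q_\be$. The coefficient of $p_\be$ in
the projection of $w$ is a nonzero linear form in the $c_i$. So $p_\be\in A$ for
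generic coefficients. Each of these four conclusions contradicts the definition
of $I$.

Suppose next that the subdiagram has no edge. The algebras $V^{\al_i}$ for
$i\in I$ then commute, and $D_{\al_i}w=3\kappa_{\al_i}c_ip_{\al_i}$. For nonzero
$c_i$ this forces $k_{\al_i}=-2$ for all $i\in I$. In particular, these roots
have the same length. By Lemma \ref{sl2} there is a constant $\rho\ne0$ such that
\begin{equation*}
(w_3w_1)^rw=\rho^r\sum_{i\in I}c_i^{2r+1}p_{\al_i}\qquad(r\ge0).
\end{equation*}
If the $c_i^2$ are distinct and nonzero, we get $p_{\al_i}\in A$ for all
$i\in I$. Thus $I$ is empty.

Finally, we prove by induction on the height of $\al+\be$ that $p_{\al+\be}$ and
$t_{\al,\be}$ lie in $A$ whenever $\al$, $\be$ and $\al+\be$ are positive roots.
By induction $p_\al,p_\be\in A$. Also $\Phi(-\al,\be)$ and $\Phi(-\be,\al)$ lie
in $A$, because they either vanish or come from a decomposition of $\al$ or $\be$
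into two positive roots. By \eqref{Dp}, $A$ contains $\Phi(\al,\be)$ and
$\Phi(\be,\al)$. Their sum is $n_{\al,\be}(p_\al+p_\be-p_{\al+\be})$. So
$p_{\al+\be}\in A$, and then $t_{\al,\be}\in A$.
\end{proof}

\section{A single generator for $N(\g,k)$ and $K(\g,k)$}

Since $N_{(1)}=0$, the product $u\cdot v=u_1v$ makes $N_{(2)}$ a commutative
nonassociative algebra, with multiplication table \eqref{griess}. For simply
laced $\g$ and $k\ne-2$ it is an algebra of the kind studied by Matsuo \cite{M}.
By \eqref{griess} and induction on the height, it is generated by
$q_{\al_1},\dots,q_{\al_\ell}$. We call $u\in N_{(2)}$ \emph{isolated} if
$u\cdot u=2\kappa u$ for some $\kappa\ne0$ which is not an eigenvalue of $u_1$ on
$N_{(2)}$. This is the familiar condition that $1/2$ is not a Peirce eigenvalue
of the idempotent $u/2\kappa$.

Fix a subspace $E$ of some $N_{(d)}$. For $w\in E$ let $A(w)$ be the vertex
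subalgebra generated by $w$, and put $B(w)=A(w)_{(2)}$. Each $A(w)_{(j)}$ is
spanned by the values at $w$ of a fixed family of polynomial maps
$E\to N_{(j)}$. So $\dim B(w)$ takes its maximal value on a nonempty Zariski open
subset $E^\circ$ of $E$. Define
\begin{equation*}
C(E)=\bigcap_{w\in E^\circ}B(w).
\end{equation*}
This is a subalgebra of $N_{(2)}$.

\begin{lem}\label{rigid}
Let $w^0$ be any vector of $E$.

$(1)$ Every isolated element of $B(w^0)$ lies in $C(E)$.

$(2)$ If the vertex subalgebra generated by $C(E)$ and $w^0$ contains $N_{(j)}$,
then $A(w)\supset N_{(j)}$ for generic $w\in E$. For $j=2$ this means that
$C(E)=N_{(2)}$.
\end{lem}

\begin{proof}
(1) Let $u\in B(w^0)$ be isolated, with $u\cdot u=2\kappa u$, and suppose that
$u\notin C(E)$. The set of $w\in E^\circ$ with $u\notin B(w)$ is Zariski open and
nonempty, so it contains a sequence $w^i$ converging to $w^0$. Passing to a
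subsequence, we may assume that $B(w^i)$ converges in the Grassmannian to a
subspace $B$. By continuity, $B$ is a subalgebra containing $B(w^0)$.

Write $N_{(2)}=B\oplus B'$, and let $\mathrm{pr}$ be the projection onto $B$. For
large $i$, $B(w^i)$ is the graph of a linear map $\phi_i:B\to B'$, and
$\phi_i\to0$. Put $G(x)=x\cdot x-2\kappa x$. Its differential at $u$ is
$2(u_1-\kappa)$, which is invertible on $N_{(2)}$ and hence on $B$. Apply the
implicit function theorem to the equation $\mathrm{pr}\,G(y+\phi y)=0$, where
$y\in B$ and $\phi\in\mathrm{Hom}(B,B')$, at the point $(u,0)$. For large $i$ we
obtain $x^i\in B(w^i)$ with $x^i\to u$ and $\mathrm{pr}\,G(x^i)=0$. Since
$G(x^i)\in B(w^i)$ and $\mathrm{pr}$ is injective on $B(w^i)$, we have
$G(x^i)=0$. But $G$ is injective near $u$. So $u=x^i\in B(w^i)$ for large $i$, a
contradiction.

(2) The condition that $C(E)$ and $w$ generate a subalgebra containing $N_{(j)}$
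is Zariski open in $w$, and it holds at $w^0$. For $w\in E^\circ$ this subalgebra
is $A(w)$.
\end{proof}

We now show that $q_\al$ is isolated except at a few levels. For $\be\ne\pm\al$
let $M$ be the $\g^\al$-module given by the $\al$-string through $\be$. Its
dimension is at most $1+n_\al^{-1}$. By \eqref{griess}, the map
$e_\delta\otimes e_{-\delta}\mapsto q_\delta$ from the zero weight space of
$M\otimes M^*$ to $N_{(2)}/\C q_\al$ intertwines $e_\al e_{-\al}$ with $D_\al$.
So the eigenvalues of $D_\al$ on $N_{(2)}$ are $2\kappa_\al$ and some of the
numbers $n_\al s(s+1)$, for integers $0\le s\le n_\al^{-1}$. As $k\ne0$, it
follows that $q_\al$ is isolated unless
\begin{equation}\label{bad}
k_\al=-2,\quad\text{or}\quad k_\al=4\text{ and }n_\al<1,
\quad\text{or}\quad k_\al=10\text{ and }n_\al=1/3.
\end{equation}

\begin{prop}\label{wt2}
If $d=d(\g,k)$, then $C(N_{(d)})=N_{(2)}$.
\end{prop}

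\begin{proof}
Write $C=C(N_{(d)})$. For $u\in N_{(2)}$ we have
\begin{equation*}
(\partial^ru)_{2r+1}\partial^ru=(-1)^r(2r+1)!\,u\cdot u.
\end{equation*}
So an isolated $u$ lies in $B(\partial^{d-2}u)$, and hence in $C$ by Lemma
\ref{rigid}(1). We may therefore assume that \eqref{bad} holds for some root. Then
$d=3$, and $k$ is real with $k\ge-2$. If $\g=sl_2$, then $k=-2$, so
$B(p_\al)=N_{(2)}$ by Lemma \ref{sl2} and we are done.

Let $\ell\ge2$. The dual Coxeter number is at least $3$, so $k$ is not critical
and $N$ has a Virasoro vector $\omega$. It is isolated, and
$\omega_2\partial u=4u$ for $u\in N_{(2)}$. We apply Lemma \ref{rigid}(2) with
$w^0=\partial u$. It suffices to find $u\in N_{(2)}$ such that the subalgebra $R$
of $N_{(2)}$ generated by $C$ and $u$ contains all $q_{\al_i}$.

Suppose that $\g$ is simply laced, so that $k=-2$. For roots with
$\al+\be+\ga=0$ put $\tau=q_\al+q_\be+q_\ga$. By \eqref{griess}, $\tau_1$ acts as
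$2$ on the span of $q_\al,q_\be,q_\ga$. On the quotient of $N_{(2)}$ by this span
it acts as $3-s_\al-s_\be-s_\ga$, where the reflections permute the $q_\delta$.
In any representation of the symmetric group $S_3$, the eigenvalues of this
operator are among $0,3,6$. So $\tau$ is isolated, and $\tau\in C$.

Take $u=q_\al-q_\be$ for adjacent simple roots $\al,\be$. Then
$2\tau-u\cdot u=4(q_\al+q_\be)$, so $q_\al,q_\be\in R$. If $\al_i,\al_j$ are at
distance two in the Dynkin diagram, then $q_{\al_i}-q_{\al_j}\in C$. This follows
from the combination of four triangles in $A_3$ used in Step 5 of the proof of
Theorem \ref{generator1}. Every vertex is at even distance from $\al$ or from
$\be$, so $R$ contains all $q_{\al_i}$.

Suppose that $\g$ is not simply laced. Then \eqref{bad} holds for exactly one
root length, and $q_\delta\in C$ for all roots $\delta$ of the other length. Let
$\be_0,\be_1,\dots,\be_s$ be the path in the Dynkin diagram in which
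$\be_1,\dots,\be_s$ are all the simple roots satisfying \eqref{bad}, and $\be_0$
has the other length. Take $u=q_{\be_1}+\dots+q_{\be_s}$. If $s=1$ there is
nothing to prove. So let $s>1$. Then $\g\ne G_2$ and $k_{\be_i}\in\{-2,4\}$ for
$i\ge1$.

Assume that $q_{\be_0},\dots,q_{\be_{i-1}}\in R$, and put $\al=\be_{i-1}$,
$\be=\be_i$. Multiplying $q_{\be_i}+\dots+q_{\be_s}$ by $q_\al$ shows that
$v=q_\be-q_{\al+\be}\in R$. If $i=1$ and $\be$ is long, then $\al+\be$ is short,
so $q_\be\in R$. In the other cases \eqref{griess} gives
\begin{equation*}
v\cdot v=\begin{cases}
(k_\be-2)(q_\be+q_{\al+\be})+2q_\al+2q_{\al+2\be}&\text{if } i=1,\\
2n_\be(k_\be+1)(q_\be+q_{\al+\be})+2n_\be q_\al&\text{if } i>1.
\end{cases}
\end{equation*}
In the first line $\al+2\be$ is long, so $q_{\al+2\be}\in C$. In both lines the
first coefficient is nonzero. Hence $q_\be\in R$, and the proof is complete by
induction.
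\end{proof}

\begin{thm}\label{main}
Let $\g$ be a finite dimensional simple Lie algebra, $k$ a nonzero complex number
and $d=d(\g,k)$.

$(1)$ A generic vector of weight $d$ generates $N(\g,k)$. Its image generates
$K(\g,k)$.

$(2)$ The vectors of weight less than $d$ generate a proper subalgebra of
$N(\g,k)$.
\end{thm}

\begin{proof}
The map $N\to K(\g,k)$ is surjective, since $V$ is a completely reducible
$H$-module. So in (1) we need only consider $N$, which is finitely generated by
Theorem \ref{generator2}. By Proposition \ref{wt2} and Lemma \ref{rigid}(2), it
is enough to find one $w^0\in N_{(d)}$ which generates $N$ together with
$N_{(2)}$. Let $w=\sum c_ip_{\al_i}$ be as in Proposition \ref{wt3}. If $(\g,k)$
is not exceptional, take $w^0=w$.

In the exceptional cases, let $y\in N_{(d)}$ generate $N$ together with $N'$. The
level is not critical, so $N_{(2)}$ contains the Virasoro vector $\omega$. We
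have $N_{(3)}=\partial N_{(2)}\oplus(N_{(3)}\cap\ker\omega_2)$, and
$(\omega_2)^{d-3}\partial^{d-3}$ acts as a positive scalar on each summand. So
there is $v\in N_{(3)}$ such that $w^0=y+\partial^{d-3}v$ satisfies
$(\omega_2)^{d-3}w^0=w$. The subalgebra generated by $N_{(2)}$ and $w^0$ contains
$w$, and hence $N'$. Since $v\in N'$, it also contains $y$. This proves (1).

The Chevalley involution, given by $e_\al\mapsto-e_{-\al}$ and $h\mapsto-h$ for
$h\in\h$, induces an automorphism of $N$ which fixes every $q_\al$ and negates
every $p_\al$. This proves (2) when $d=3$.

For the exceptional pairs it suffices to prove the assertion for the quotient
$K(\g,k)$, whose structure is known. By \cite{A2}, $K(sl_2,-4/3)$ is the algebra
$W(2,5)$ of central charge $-7$ studied in \cite{A1}. It is a proper extension of
its Virasoro subalgebra, and agrees with that subalgebra in weights less than
$5$. By \cite[Theorems 1.1--1.3]{AMW}, each of $K(sl_2,-3/2)$ and $K(sl_3,-3/2)$
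is the direct sum of a subalgebra $W(2,3)$ of central charge $-10$ and infinitely
many irreducible $W(2,3)$-modules of lowest weight at least $4$. In all three
cases the vectors of weight less than $d$ lie in a proper subalgebra.
\end{proof}

The generator cannot always be chosen primary. For $\g=sl_2$ and $k=2$, the
primary vectors of weight $3$ lie in the maximal ideal
\cite[Remark 3.2]{DLWY}. The next theorem shows that for each $\g$ a primary
generator exists at all but finitely many levels.

\begin{thm}\label{primary}
Assume that $k_\al\notin\{-2,-3/2,-4/3,0,2\}$ for all $\al\in\Delta$, and that
$k\ne4/3,10/3$ if $\g=G_2$. Then for generic $(c_1,\dots,c_\ell)\in\C^\ell$ the
vector
\begin{equation*}
c_1W^3_{\al_1}+\dots+c_\ell W^3_{\al_\ell}
\end{equation*}
generates $N(\g,k)$, and its image generates $K(\g,k)$. In particular, this holds
for every $\g$ and every integer $k\ge3$.
\end{thm}

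\begin{proof}
Let $E$ be the span of the $p_{\al_i}$. By Lemma \ref{sl2},
$q_{\al_i}\in B(p_{\al_i})$. The assumptions exclude \eqref{bad}, so each
$q_{\al_i}$ is isolated and lies in $C(E)$ by Lemma \ref{rigid}(1). Hence
$C(E)=N_{(2)}$. By Proposition \ref{wt3} and Theorem \ref{generator2},
$A(w)=N'=N$ for generic $w\in E$.
\end{proof}

\begin{rmk}
The coefficients for which $\sum c_ip_{\al_i}$ fails to generate $N(\g,k)$ form a
Zariski closed set defined over the algebraic closure of ${\mathbb Q}(k)$. So
under the assumptions of Theorem \ref{primary}, this vector is a generator
whenever $c_1,\dots,c_\ell$ are algebraically independent over ${\mathbb Q}(k)$.
\end{rmk}

\begin{thebibliography}{DLWY}

\bibitem[A1]{A1} D. Adamovi\'c, Classification of irreducible modules of certain
subalgebras of free boson vertex algebra, \emph{J. Algebra} \textbf{270} (2003),
115--132.

\bibitem[A2]{A2} D. Adamovi\'c, A construction of admissible
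$A_1^{(1)}$-modules of level $-\frac43$, \emph{J. Pure Appl. Algebra}
\textbf{196} (2005), 119--134.

\bibitem[AMW]{AMW} D. Adamovi\'c, A. Milas and Q. Wang, On parafermion vertex
algebras of $\mathfrak{sl}(2)_{-3/2}$ and $\mathfrak{sl}(3)_{-3/2}$,
arXiv:2005.02631.

\bibitem[AW]{AW} D. Adamovi\'c and Q. Wang, Classification of irreducible highest
weight modules for the parafermion vertex algebras $N_k(\mathfrak{sl}_2)$ at
arbitrary level, arXiv:2608.02382.

\bibitem[DLWY]{DLWY} C. Dong, C. H. Lam, Q. Wang and H. Yamada, The structure of
parafermion vertex operator algebras, \emph{J. Algebra} \textbf{323} (2010),
371--381, arXiv:0904.2758.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and
Relative Vertex Operators}, Progress in Math. 112, Birkh\"auser, 1993.

\bibitem[DR]{DR} C. Dong and L. Ren, Representations of the parafermion vertex
operator algebras, \emph{Adv. Math.} \textbf{315} (2017), 88--101,
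arXiv:1411.6085.

\bibitem[DW]{DW} C. Dong and Q. Wang, The structure of parafermion vertex
operator algebras: general case, \emph{Comm. Math. Phys.} \textbf{299} (2010),
783--792.

\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, 1978.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator
Algebras and Their Representations}, Progress in Math. 227, Birkh\"auser, 2004.

\bibitem[M]{M} A. Matsuo, 3-transposition groups of symplectic type and vertex
operator algebras, \emph{J. Math. Soc. Japan} \textbf{57} (2005), 639--649.

\bibitem[ZF]{ZF} A. B. Zamolodchikov and V. A. Fateev, Nonlocal (parafermion)
currents in two-dimensional conformal quantum field theory and self-dual critical
points in $Z_N$-symmetric statistical systems, \emph{Sov. Phys. JETP}
\textbf{62} (1985), 215--225.

\end{thebibliography}

\end{document}
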